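\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\D}{\lozenge}
\newcommand{\C}{\blacklozenge}
\newcommand{\Mink}{\mathbb{M}}
\newcommand{\CF}{\mathbf{CF}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\conf}{\mathbf{.2}}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Modal Logic of After}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Goldblatt's problem of axiomatising the modal logic of the irreflexive causal relation, \emph{after}, on Minkowski space. The logic has an explicit infinite axiomatisation but no finite one, and it becomes finitely axiomatisable once the interior of the causal cone is added as a second modality. It has the finite model property, is PSPACE-complete, and is the same for all confluent strongly causal spacetimes of dimension at least three.
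\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of spacetime is contained in the relation that says which events can influence which. Robb built \emph{special relativity} on this single relation, which he called \emph{after}~\cite{robb}. In dimension at least three it determines the \emph{symmetries} of Minkowski space~\cite{zeeman}, and causal relations determine the \emph{topology} and \emph{conformal structure} of well-behaved curved spacetimes~\cite{malament}. They are also the primitive notions of \emph{causal spaces}~\cite{kp} and \emph{causal sets}~\cite{blms}.

Modal logic describes such a relation as it appears to an observer. In the \emph{Diodorean} reading, a statement is possible if it is or will be true, so that each model of time has a logic of its own~\cite{prior}. The same languages are used to reason about \emph{time intervals}~\cite{hs} and about \emph{regions} of space~\cite{ss05}. These subjects are closely linked, because an event can be identified with the region of space that its signals reach by a fixed time.

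Goldblatt~\cite{goldblatt} and Shehtman~\cite{shehtman} proved that the reflexive causal order of Minkowski space has the logic $\mathbf{S4.2}$. Goldblatt also noticed that Robb's irreflexive relation is more delicate, since its logic distinguishes dimension two from higher dimensions. He asked for the logics of the two irreflexive relations, chronological precedence and after, in each dimension. Shapirovsky and Shehtman answered the first question~\cite{ss03}. The second has been open since 1980; see~\cite{lvds} for a recent account. Which modal formulas are valid for after?

We answer this using the chronological past, which we view as a cone in the sense of Heunen and van der Schaaf's theory of \emph{ordered locales}~\cite{hvds}. They describe a causal order by operators on regions, the \emph{localic cones}, which in a space are the interiors of the ordinary cones. They also show that the \emph{open cone} condition, on which their theory rests, is a form of the push-up principle of relativity. We add the localic past cone to the language as a second modality, and take push-up as an axiom. Whatever an event sees through the ordinary cone but not through the localic one lies on light rays, and each ray is linearly ordered. Seven axioms express this, and we prove them complete for the class of all spacetimes of any dimension $n\geq3$. Minkowski space needs confluence in addition, and dimension two needs Goldblatt's axiom. We then eliminate the second modality. This gives an explicit sequence of axioms for after alone, and we show that no finite set of axioms can replace it.

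The closest earlier results are these.
\begin{itemize}
\item \emph{Soundness.} Shapirovsky and Shehtman found a nontrivial validity of Minkowski space, the \emph{after formula}~\cite{ss05}. Lewis and van der Schaaf proved it in all spacetimes, and gave a variant for dimension two~\cite{lvds}.
\item \emph{Dimension two.} The logic of the Minkowski plane is PSPACE-complete, even with a past operator~\cite{hr}, and an axiomatisation in that larger language is given in~\cite{hirsch}. The logic of proper subintervals of dense orders is also PSPACE-complete~\cite{bgms}.
\item \emph{Higher dimensions.} Hirsch and McLean record PSPACE-hardness for after, and note that they found no matching upper bound in the literature~\cite{hm}.
\end{itemize}
In particular, our complexity bound is new only for $n\geq3$. The results on axiomatisability are, to our knowledge, new in every dimension.

Section~\ref{sec:spacetimes} introduces the two cones and their modalities, and Section~\ref{sec:frames} gives the axioms. Section~\ref{sec:patterns} reduces a model of the axioms to a finite pattern, and Section~\ref{sec:shadows} draws any such pattern inside a spacetime. Section~\ref{sec:completeness} deduces completeness and decidability. Section~\ref{sec:after} treats after alone, and Section~\ref{sec:relation} compares the outcome with the after formula. Section~\ref{sec:conclusion} lists some remaining questions.

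\section{Spacetimes}\label{sec:spacetimes}

We begin by fixing notation. A \emph{spacetime} is a connected, smooth, time-oriented Lorentzian manifold of dimension $n\geq2$. Causal and timelike curves are piecewise smooth and future directed, with nonzero tangent. Write $x<y$ if there is a causal curve from $x$ to $y$; this is the relation \emph{after}. Write $x\ll y$ if there is a timelike one, and $x\leq y$ if $x<y$ or $x=y$. The cones of a point or set are denoted by $\up,\down$ for $\leq$, and by $I^+,I^-$ for $\ll$.

We use three standard facts~\cite[10.46, 14.1, 14.3]{oneill}:
\begin{itemize}
\item the relation $\ll$ is open;
\item \emph{push-up}: if $x\leq y\ll z$ or $x\ll y\leq z$, then $x\ll z$;
\item if $x\not\ll y$, then every causal curve from $x$ to $y$ is, up to parametrisation, an unbroken null geodesic.
\end{itemize}

\begin{lemma}\label{lem:interior}
Every subset $A$ of a spacetime satisfies $(\down A)^\circ=I^-(A)$.
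\end{lemma}
\begin{proof}
The set $I^-(A)$ is open and contained in $\down A$. If $x\in(\down A)^\circ$, then $x\ll y$ for some $y\in\down A$, and push-up gives $x\in I^-(A)$.
\end{proof}

For open $A$, the set $(\down A)^\circ$ is the localic past cone of~\cite{hvds}, and the open cone condition says that it equals $\down A$. A propositional variable need not denote an open set, so for us the two cones differ, and each gets a modality.

Formulas are built from variables using Boolean connectives and unary operators $\D$ and $\C$. They are interpreted in \emph{frames} $(W,<,\ll)$, by which we always mean Kripke frames: sets with two binary relations. The formula $\D\varphi$ holds at $x$ if $\varphi$ holds at some $y>x$, and $\C\varphi$ holds at $x$ if $\varphi$ holds at some $y\gg x$. Put $\Box=\neg\D\neg$, $\D^+\varphi=\varphi\vee\D\varphi$, and $\Box^+=\neg\D^+\neg$. If $\varphi$ denotes the subset $A$ of a spacetime, then $\D^+\varphi$ denotes $\down A$, and $\C\varphi$ denotes $(\down A)^\circ$ by Lemma~\ref{lem:interior}. Write $\Log(W)$ for the set of formulas valid on $W$, and $\Log_\D(W)$ for those among them without $\C$.

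A \emph{p-morphism} is a map $f$ between frames that, for each of the two relations, sends the set of successors of every $x$ onto the set of successors of $f(x)$. Validity passes to generated subframes and to p-morphic images. See~\cite{brv} for these facts, for canonical models, and for Sahlqvist's theorem. All logics are normal.

\begin{definition}
A frame is \emph{confluent} if any two $<$-successors of a point have a common $<$-successor. An open subset of a spacetime is \emph{causally convex} if it contains every causal curve between two of its points. A spacetime is \emph{strongly causal at} a point if that point has arbitrarily small causally convex neighbourhoods.
\end{definition}

\begin{example}\label{ex:balls}
Minkowski space $\Mink^n=\mathbb R\times\mathbb R^{n-1}$ is confluent and everywhere strongly causal. The half-space $\Mink^n_-=\{(t,q)\mid t<0\}$ is not confluent. If we identify its point $(t,q)$ with the closed ball of centre $q$ and radius $-t$, then $x<y$ says that $y$ is a proper subset of $x$, and $x\ll y$ says that $y$ lies in the interior of~$x$.
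\end{example}

\section{Causal frames}\label{sec:frames}

In this section we axiomatise the interaction of the two cones, and work out what the axioms say about the immediate future of a point. Call $y$ and $z$ \emph{comparable} if $y\leq z$ or $z\leq y$.

\begin{definition}\label{def:frame}
A frame is \emph{causal} if it satisfies the following conditions:
\begin{enumerate}
\item[(C1)] $<$ is transitive;
\item[(C2)] $x\ll y$ implies $x<y$;
\item[(C3)] if $x<y\ll z$ or $x\ll y<z$, then $x\ll z$;
\item[(C4)] every point has a $\ll$-successor;
\item[(C5)] if $x\ll y$ and $x\ll z$, then some $u\gg x$ has $u\ll y$ and $u\ll z$;
\item[(C6)] if $x<y$ and $x\ll z$, then some $v>x$ has $v<y$ and $v\ll z$;
\item[(C7)] if $x<y<z_i$ and $x\not\ll z_i$ for $i=1,2$, then $z_1$ and $z_2$ are comparable.
\end{enumerate}
It is \emph{planar} if, whenever $x<y_1,y_2,y_3$, there are $v>x$ and $i\neq j$ with $v<y_i,y_j$.
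\end{definition}

Together, (C1)--(C7) correspond to the following Sahlqvist formulas:
\begin{gather*}
\D\D p\to\D p,\qquad \C p\to\D p,\qquad \D\C p\vee\C\D p\to\C p,\qquad \C\top,\\
\C p\wedge\C q\to\C(\C p\wedge\C q),\qquad \D p\wedge\C q\to\D(\D p\wedge\C q),\\
\D(\D p\wedge\D q)\to\C p\vee\C q\vee\D(p\wedge\D^+q)\vee\D(q\wedge\D^+p).
\end{gather*}
For $n\geq3$, let $\CF_n$ be the logic that they generate; it does not depend on $n$. The logic $\CF_2$ has in addition Goldblatt's axiom~\cite{goldblatt}, which corresponds to planarity:
\[
\D p_1\wedge\D p_2\wedge\D p_3\to\bigvee_{i<j}\D(\D p_i\wedge\D p_j).
\]
For any logic $\Lambda$, write $\Lambda\conf$ for its extension by the confluence axiom $\D\Box p\to\Box\D p$. By Sahlqvist's theorem, $\CF_n$ and $\CF_n\conf$ are sound and complete for the corresponding classes of causal frames.

\begin{proposition}\label{prop:sound}
Every spacetime is a causal frame. It is planar if $n=2$.
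\end{proposition}
\begin{proof}
Conditions (C1), (C2) and (C4) are clear, and (C3) is push-up. For (C5) and (C6), follow a timelike, respectively causal, curve from $x$ towards $y$, and stop before reaching $y$ while still inside the open set $I^-(z)$.

For (C7), fix a causal curve from $x$ to $y$, and continue it once to $z_1$ and once to $z_2$. As $x\not\ll z_i$, both resulting curves are null geodesics. They share an initial segment, so one extends the other.

Let $n=2$ and $x<y_1,y_2,y_3$. If $x\ll y_i$ for some $i$, apply (C6). Otherwise all three points lie on null geodesics from $x$. There are only two null directions, so two of these geodesics share an initial segment, on which we choose $v$.
\end{proof}

For the rest of the section, fix a model on a causal frame and a finite set $\Sigma$ of formulas closed under subformulas. Let $\ell(x)$ be the set of members of $\Sigma$ that hold at $x$, and put
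\begin{align*}
a(x)&=\bigcup_{y>x}\ell(y),& h(x)&=\ell(x)\cup a(x),\\
b(x)&=\bigcup_{y\gg x}\ell(y),& r(x)&=|a(x)|+|b(x)|.
\end{align*}
We call $r(x)$ the \emph{rank} of $x$. The following consequences of (C1)--(C3) will be used without mention. Always $b(x)\subseteq a(x)$. If $x<y$, then $h(y)\subseteq a(x)$ and $b(y)\subseteq b(x)$, so $r(y)\leq r(x)$. If $x\ll y$, then $h(y)\subseteq b(x)$.

\begin{definition}
A \emph{germ} at $x$ is a point $v>x$ with $\ell(v)\subseteq a(v)$ and $b(v)=b(x)$.
\end{definition}

Thus a germ is so close to $x$ that the localic cones of the formulas in $\Sigma$ do not tell the two points apart.

\begin{lemma}\label{lem:germs}
Let $x$ be a point of the model.
\begin{enumerate}
\item[(a)] There is $u\gg x$ with $\ell(u)\subseteq a(u)=b(u)=b(x)$.
\item[(b)] If $x<y$, there is a germ $v$ at $x$ with $v<y$.
\item[(c)] There are $m\leq|\Sigma|$ germs $v_1,\dots,v_m$ at $x$ with $a(v_i)\neq b(x)$ and
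\[a(x)=b(x)\cup a(v_1)\cup\dots\cup a(v_m),\]
where $m\leq2$ if the frame is planar. Given $o<x$, they can be numbered so that $a(v_i)\subseteq b(o)$ for all $i\geq2$.
\item[(d)] Let $v$ be a germ at $x$ with $a(v)\neq b(x)$. There is $z>v$ with $r(z)<r(v)$ such that each $\psi\in a(v)\setminus(b(x)\cup h(z))$ holds at some $y>v$ with $a(y)=a(v)$ and $b(y)=b(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose for each $\psi\in b(x)$ a point $y_\psi\gg x$ where it holds. By (C4) and repeated use of (C5), some $u\gg x$ satisfies $u\ll y_\psi$ for all $\psi$. Then $b(x)\subseteq b(u)\subseteq a(u)\subseteq h(u)\subseteq b(x)$.

For (b), take $u$ as in (a). Repeated use of (C6) gives points $y>y_0>y_1>\cdots$ with $x<y_k\ll u$ for all $k$. Hence $b(y_k)=b(x)$. The sets $a(y_k)$ increase, so $a(y_{k+1})=a(y_k)$ for some $k$. Since $\ell(y_k)\subseteq a(y_{k+1})$, this $y_k$ is a germ.

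For (c), a finite family of germs satisfying the displayed equation exists by (b). Take one with $m$ least. Then each $a(v_i)$ contains a formula that lies neither in $b(x)$ nor in any other $a(v_j)$. So $m\leq|\Sigma|$, and the $v_i$ are pairwise incomparable. If the frame is planar and $m\geq3$, then by (b) a single germ lies below two of the $v_i$ and can replace them, which is a contradiction. Given $o<x$, condition (C7) shows that $o\not\ll v_i$ for at most one $i$. Put that germ first.

For (d), choose for each $\psi\in a(v)\setminus b(x)$ a point $y_\psi>v$ where it holds. Then $x\not\ll y_\psi$, so these finitely many points are pairwise comparable by (C7). If some of them have rank less than $r(v)$, let $z$ be a least one among those. Otherwise let $z\gg v$ be given by (a), so that $r(z)=2|b(v)|<r(v)$. If $r(y_\psi)<r(v)$, then $z\leq y_\psi$ and $\psi\in h(z)$. If $r(y_\psi)=r(v)$, then $a(y_\psi)=a(v)$ and $b(y_\psi)=b(v)=b(x)$.
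\end{proof}

The last statement in (c) has a geometric meaning. When a light ray from $o$ passes through $x$, it continues in one direction only, and all other directions from $x$ lead into the open cone of $o$.

\section{Patterns}\label{sec:patterns}

Iterating Lemma~\ref{lem:germs} produces a finite tree, which we now describe and convert into a finite frame. For dimension two, the construction is close to the pseudo-models that Bresolin, Goranko, Montanari and Sala use for subintervals~\cite{bgms}.

A \emph{label} is a subset $\ell\subseteq\Sigma$ that respects the Boolean connectives within $\Sigma$. It \emph{fits} a pair $(a,b)$ of subsets of $\Sigma$ if
\[
\D\psi\in\ell\iff\psi\in a\qquad\text{and}\qquad\C\chi\in\ell\iff\chi\in b
\]
for all $\D\psi\in\Sigma$ and all $\C\chi\in\Sigma$. In any model, $\ell(x)$ fits $(a(x),b(x))$.

\begin{definition}\label{def:pattern}
\emph{Patterns} are defined inductively. A pattern $\pi$ consists of:
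\begin{itemize}
\item a label $\ell(\pi)$;
\item a nonempty set $T$ of labels, and a finite set of \emph{inner} patterns;
\item a list of $m\geq0$ \emph{arms} $(C_i,\rho_i)$, where $C_i$ is a nonempty set of labels and $\rho_i$ is a pattern, the \emph{tip} of the arm.
\end{itemize}
These data determine the following subsets of $\Sigma$:
\begin{align*}
b(\pi)&=\bigcup T\cup\bigcup_{\rho\text{ inner}}h(\rho),&
a_i(\pi)&=b(\pi)\cup\bigcup C_i\cup h(\rho_i),\\
a(\pi)&=b(\pi)\cup\bigcup_{i\geq1}a_i(\pi),&
s(\pi)&=b(\pi)\cup\bigcup_{i\geq2}a_i(\pi),
\end{align*}
and $h(\pi)=\ell(\pi)\cup a(\pi)$. We require:
\begin{enumerate}
\item[(P1)] $\ell(\pi)$ fits $(a(\pi),b(\pi))$, every label in $T$ fits $(b(\pi),b(\pi))$, and every label in $C_i$ fits $(a_i(\pi),b(\pi))$;
\item[(P2)] $s(\rho_i)\subseteq b(\pi)$ for every $i$.
\end{enumerate}
The inner patterns and tips are the \emph{children} of $\pi$. Its \emph{subpatterns} are $\pi$ itself and the subpatterns of its children. It is \emph{planar} if every subpattern has at most two arms.
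\end{definition}

\begin{proposition}\label{prop:extract}
For each point $x$ of a model on a causal frame, there is a pattern $\pi$ with $\ell(\pi)=\ell(x)$, $a(\pi)=a(x)$ and $b(\pi)=b(x)$, such that:
\begin{enumerate}
\item[(a)] every subpattern $\rho$ has $b(\rho)=b(y)$ for some point $y$;
\item[(b)] $\pi$ has nesting depth at most $r(x)$, and in every subpattern the sets $T$ and $C_i$, the set of inner patterns, and the list of arms have size at most $|\Sigma|+1$;
\item[(c)] $\pi$ is planar if the frame is.
\end{enumerate}
Given $o<x$, we can also arrange that $s(\pi)\subseteq b(o)$.
\end{proposition}
\begin{proof}
Use induction on $r(x)$. Put $\ell(u)$ in $T$, where $u$ comes from Lemma~\ref{lem:germs}(a). For each $\psi\in b(x)$, choose $y\gg x$ where $\psi$ holds, so that $h(y)\subseteq b(x)$. If $b(y)=b(x)$, then also $a(y)=b(x)$, and we put $\ell(y)$ in $T$. Otherwise $r(y)<2|b(x)|\leq r(x)$, and we take a pattern for $y$ as an inner pattern. This makes $b(\pi)=b(x)$.

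Take $v_1,\dots,v_m$ from Lemma~\ref{lem:germs}(c), numbered according to $o$ if it is given, and take $z_i>v_i$ from Lemma~\ref{lem:germs}(d). As $r(z_i)<r(x)$, there is a pattern $\rho_i$ for $z_i$ with $s(\rho_i)\subseteq b(v_i)=b(x)$. This is (P2). Let $C_i$ consist of $\ell(v_i)$ and the labels of the points $y$ in Lemma~\ref{lem:germs}(d), one for each formula $\psi$ there. These labels are subsets of $a(v_i)$ that fit $(a(v_i),b(x))$, and $a_i(\pi)=a(v_i)$. Therefore $a(\pi)=a(x)$ and (P1) holds. Properties (a)--(c) hold by construction. Finally, $s(\pi)=b(x)\cup\bigcup_{i\geq2}a(v_i)\subseteq b(o)$.
\end{proof}

To handle confluence we need one more piece of data, which describes the distant future.

\begin{definition}
A \emph{cap} for $\pi$ is a nonempty set $\Omega$ of labels, with union $e$, such that every label in $\Omega$ fits $(e,e)$, and $e\subseteq b(\rho)$ for every subpattern $\rho$ of $\pi$.
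\end{definition}

\begin{lemma}\label{lem:cap}
Consider a model generated by one point, in which $<$ is transitive, serial and confluent. Choose $o$ such that $e=a(o)$ has least size. Then $e\subseteq a(y)$ for all $y$, with equality if $y>o$. If the frame is causal, then $\Omega=\{\ell(y)\mid y>o\}$ is a cap for the patterns of Proposition~\ref{prop:extract}.
\end{lemma}
\begin{proof}
Any point $y$ has a common successor $z$ with $o$. By minimality $e=a(z)\subseteq a(y)$. If $y>o$, then also $a(y)\subseteq e$. The set $\Omega$ is nonempty and has union $e$. In a causal frame each $b(y)$ is of the form $a(u)$ by Lemma~\ref{lem:germs}(a), so $e\subseteq b(y)\subseteq a(y)$. This gives both remaining conditions on a cap.
\end{proof}

Next we go from patterns back to frames.

\begin{definition}\label{def:Fpi}
The finite frame $F_\pi$ and its subset $S_\pi$ are defined by recursion. As a set, $F_\pi$ is the disjoint union of a new point, the \emph{apex}, the sets $T,C_1,\dots,C_m$, and one copy of $F_\rho$ for each inner pattern and each tip $\rho$. Put
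\[
B=T\cup\bigcup_{\rho\text{ inner}}F_\rho\cup\bigcup_{i\geq1}S_{\rho_i},\qquad
A_i=B\cup C_i\cup F_{\rho_i},\qquad
S_\pi=B\cup\bigcup_{i\geq2}A_i.
\]
The points of each $F_\rho$ keep their successors and labels. For the other points:
\begin{center}
\begin{tabular}{c|c|c|c}
point & label & $<$-successors & $\ll$-successors\\\hline
apex & $\ell(\pi)$ & $B\cup A_1\cup\dots\cup A_m$ & $B$\\
$\ell\in C_i$ & $\ell$ & $A_i$ & $B$\\
$\ell\in T$ & $\ell$ & $B$ & $B$
\end{tabular}
\end{center}
Given a cap $\Omega$, form $F_\pi^\Omega$ by adding the members of $\Omega$ as new points, labelled by themselves, that are $<$- and $\ll$-successors of all points.
\end{definition}

Every point of $F_\pi$ other than the apex is a $<$-successor of the apex. By induction, the sets $B$, $A_i$ and $S_\pi$ are closed under taking successors.

\begin{lemma}\label{lem:truth}
Make each variable true at the points whose label contains it. Then a formula in $\Sigma$ holds at a point of $F_\pi$, or of $F_\pi^\Omega$, if and only if it belongs to the label of that point.
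\end{lemma}
\begin{proof}
By induction on $\pi$, the unions of the labels over $B$, $A_i$, $S_\pi$ and $F_\pi$ are $b(\pi)$, $a_i(\pi)$, $s(\pi)$ and $h(\pi)$, respectively. The case of $B$ uses (P2), and the others follow from it. So by (P1) the label of each point fits the pair formed by the unions of the labels of its $<$-successors and of its $\ll$-successors. Adding a cap does not change these unions, and the new points have the same property. Now use induction on formulas.
\end{proof}

\section{Shadows}\label{sec:shadows}

We now realise the frames $F_\pi$ geometrically. The construction is local, and takes place in a spacetime of the following kind.

\begin{definition}
A spacetime is \emph{elementary} if it is globally hyperbolic and no null geodesic contains points $x\ll y$.
\end{definition}

Minkowski space is elementary. So are small pieces of curved spacetimes.

\begin{lemma}\label{lem:local}
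If $M$ is strongly causal at some point, then it has a causally convex open subset $N$ that is an elementary spacetime.
\end{lemma}
\begin{proof}
Choose a convex normal neighbourhood $U$ of the point. It contains a globally hyperbolic neighbourhood $V$~\cite[Theorem~2.14]{ms}, and $V$ contains a connected neighbourhood $N$ that is causally convex in $M$. The causal diamonds of $N$ are causal diamonds of $V$, so $N$ is globally hyperbolic. Two points of $U$ are joined by a timelike curve in $U$ only if the unique geodesic between them in $U$ is timelike~\cite[Lemma~14.2]{oneill}. Hence $N$ is elementary.
\end{proof}

Fix an elementary spacetime $N$ of dimension $n$. By~\cite{bs} we may write $N=\mathbb R\times H$, where the first coordinate $t$ increases strictly along causal curves, the vertical lines $t\mapsto(t,q)$ are timelike, and $\{0\}\times H$ is a Cauchy hypersurface. We identify the latter with $H$. Global hyperbolicity also implies that $\leq$ is closed, that every inextendible causal curve meets $H$, and that each set $\up x\cap H$ is compact; see~\cite[Chapter~14]{oneill} and~\cite[Section~6.6]{he}.

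Let $X$ be the spacetime $\{t<0\}$. Its relations are the restrictions of those of $N$. For $x\in X$, define the \emph{truncated cone}, the \emph{shadow} and the \emph{open shadow} by
\[
K_x=\up x\cap X,\qquad D_x=\up x\cap H,\qquad O_x=I^+(x)\cap H.
\]
Then $K_x$ is the subframe of $X$ generated by $x$, and $O_x$ is nonempty. Projecting vertically shows that points with disjoint shadows have disjoint truncated cones. A \emph{ray} from $x$ is a future inextendible null geodesic starting at $x$. It misses $I^+(x)$, and so meets $H$ in a point of $D_x\setminus O_x$.

\begin{lemma}\label{lem:shadows}
Let $x,y,z\in X$.
\begin{enumerate}
\item[(a)] Every causal curve from $x$ to a point of a ray $\gamma$ from $x$ runs along $\gamma$. In particular, distinct rays from $x$ meet only in $x$.
\item[(b)] If a point of $X$ moves along a causal curve to its endpoint $q\in H$, then its shadow eventually lies in any given neighbourhood of $q$.
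\item[(c)] Every point of $D_z\setminus O_z$ is a limit of points of $H\setminus D_z$.
\item[(d)] If $O_y$ meets $O_z$ and $y\notin K_z$, then $O_y$ meets $D_z\setminus O_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), continue the curve a little along $\gamma$. The result ends outside $I^+(x)$, so it is a null geodesic. It shares a segment with $\gamma$, and so is part of $\gamma$.

For (b), the shadows are compact and decrease. Their intersection is $\{q\}$, because $\leq$ is closed and distinct points of $H$ are incomparable.

For (c), a point $q\in D_z\setminus O_z$ lies on a ray from $z$. Let $(\tau,q_\tau)$ be the point of this ray at a small time $\tau>0$. If $z\leq(0,q_\tau)$, then $z\ll(\tau,q_\tau)$ by push-up, which is impossible. So $q_\tau\notin D_z$, while $q_\tau\to q$ as $\tau\to0$.

For (d), take a timelike curve from $y$ to a point of $O_z$, and let $w$ be its first point in the closed set $\up z$. Then $w\neq y$, so $y\ll w$. Since $I^+(z)$ is open, $w\notin I^+(z)$. Therefore $w$ lies in $X$ and on a ray from $z$. This ray goes on to meet $H$ in a point of $D_z\setminus O_z$, which lies in $O_y$ by push-up.
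\end{proof}

The next lemma packs small cones into a large one so densely that every remaining point sees many of them. It plays the part of the shuffles used in dimension two by Hirsch and Reynolds~\cite{hr}.

\begin{lemma}\label{lem:packing}
Let $x\in X$, let $Z_0\subseteq K_x$ be a finite set of points with pairwise disjoint shadows, and let $P$ be a finite set of colours. There is a set $Y\subseteq(I^+(x)\cap X)\setminus Z_0$, coloured by $P$, such that the points of $Z=Z_0\cup Y$ have pairwise disjoint shadows, and such that for every $y\in K_x\setminus\bigcup_{z\in Z}K_z$ the set $I^+(y)$ contains:
\begin{enumerate}
\item[(a)] points of $Y$ of every colour;
\item[(b)] a vertical segment $(-\delta,0)\times\{q\}$, with $\delta>0$, that misses $\bigcup_{z\in Z}K_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate the pairs $(U,c)$, where $U$ ranges over a countable base of the open set $I^+(x)$ and $c\in P$. Starting from $Z_0$, we add at most one point for each pair. At stage $(U,c)$, do nothing if the finitely many shadows chosen so far cover $U\cap H$. Otherwise pick $q\in U\cap H$ outside them. By Lemma~\ref{lem:shadows}(b) there is a point $(\tau,q)\in U\cap X$ whose shadow misses them. Add it to $Y$ with colour $c$.

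Let $y$ be as stated. We claim that some $q\in O_y$ lies in no $O_z$ with $z\in Z$. This is clear if $O_y$ meets no $O_z$. If it meets $O_z$, then Lemma~\ref{lem:shadows}(d) gives $q\in O_y\cap(D_z\setminus O_z)$, and this point lies in no other shadow.

Choose a basic open set $U$ with $q\in U\subseteq I^+(y)$. The point $q$ lies in at most one of the shadows, and not in the corresponding open shadow. As shadows are closed, Lemma~\ref{lem:shadows}(c) shows that finitely many of them cannot cover $U\cap H$. So a point was added at every stage $(U,c)$, which proves (a). If $(\tau,q)\in K_z$, then $q\in O_z$ by push-up. So (b) holds for small $\delta$.
\end{proof}

\begin{proposition}\label{prop:realise}
Let $\pi$ be a pattern, planar if $n=2$. For all $x\in X$ and $w\in F_\pi$ there is a p-morphism $f\colon K_x\to F_\pi$ with $f(x)=w$. If $w$ is the apex, then $f$ is surjective, and given a ray $\gamma$ from $x$ we can arrange that $f(K_x\setminus\gamma)\subseteq S_\pi$.
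\end{proposition}
\begin{proof}
Use induction on $\pi$. If $w$ lies in the frame of a child, the induction hypothesis applies directly. Otherwise put
\[
J=\begin{cases}\{1,\dots,m\}&\text{if $w$ is the apex,}\\ \{i\}&\text{if $w\in C_i$,}\\ \varnothing&\text{if $w\in T$.}\end{cases}
\]
In each case the $<$-successors of $w$ form the set $B\cup\bigcup_{i\in J}A_i$.

Choose distinct rays $\gamma_i$ from $x$ for $i\in J$, with $\gamma_1=\gamma$ if $\gamma$ is given and $1\in J$. This is possible, as there are two rays if $n=2$ and infinitely many otherwise. By Lemma~\ref{lem:shadows}(a) and (b) there are points $z_i\in\gamma_i\cap X$, different from $x$, with pairwise disjoint shadows. Apply Lemma~\ref{lem:packing} to $Z_0=\{z_i\mid i\in J\}$ and $P=B\setminus T$. Note that every colour is a point of the frame of a child.

Let $L_i$ be the part of $\gamma_i$ strictly between $x$ and $z_i$. These segments are pairwise disjoint. The segment $L_i$ misses $K_{z_i}$, and it misses every other $K_z$ because the shadows of its points contain $D_{z_i}$. So $K_x$ is the disjoint union of $\{x\}$, the segments $L_i$, the cones $K_z$ for $z\in Z$, and a remainder $Q$. The set $Q$ misses every $\gamma_i$. Define $f(x)=w$, and:
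\begin{itemize}
\item on $K_{z_i}$, use a p-morphism onto $F_{\rho_i}$ that sends $z_i$ to the apex and $K_{z_i}\setminus\gamma_i$ into $S_{\rho_i}$;
\item on $K_z$ for $z\in Y$, use a p-morphism into the frame of a child that sends $z$ to its colour;
\item on $L_i$, use a function of $t$ with values in $C_i$ that takes each value on a dense set of times;
\item on $Q$, use such a function of $t$ with values in $T$.
\end{itemize}
Since $B$ is closed under successors and contains each $S_{\rho_i}$, we have
\begin{equation}\label{eq:offray}\tag{$\ast$}
f(y)\in\begin{cases}A_i&\text{if $y\in\gamma_i$,}\\ B&\text{if $y$ lies on no $\gamma_i$}\end{cases}
\qquad\text{for all }y\in K_x\setminus\{x\}.
\end{equation}
When $\gamma$ is given, this shows that $f(K_x\setminus\gamma)\subseteq S_\pi$.

Each $K_z$ is a generated subframe, so the p-morphism condition holds at its points by induction. Let $y$ be any other point of $K_x$. The set $I^+(y)\cap X$ lies in $I^+(x)$ and so misses the rays. By~\eqref{eq:offray} it is mapped into $B$. It is mapped onto $B$ by Lemma~\ref{lem:packing}, because it contains points of every colour, as well as a vertical segment, which must lie in $Q$. This settles the relation $\ll$. For $<$ there are three cases.
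\begin{itemize}
\item If $y\in Q$, then no successor of $y$ lies on any $\gamma_i$, by Lemma~\ref{lem:shadows}(a). So the successors of $y$ are mapped onto $B$.
\item If $y\in L_i$, then for the same reason no successor lies on $\gamma_j$ with $j\neq i$, so all are mapped into $A_i$. They include $I^+(y)\cap X$, the rest of $L_i$, and $K_{z_i}$, whose images are $B$, $C_i$ and $F_{\rho_i}$. So they are mapped onto $A_i$.
\item If $y=x$, then by~\eqref{eq:offray} and the previous case its successors are mapped onto $B\cup\bigcup_{i\in J}A_i$.
\end{itemize}
This agrees with Definition~\ref{def:Fpi}, so $f$ is a p-morphism. It is surjective when $w$ is the apex, because the apex generates $F_\pi$.
\end{proof}

\begin{corollary}\label{cor:realise}
Let $M$ be an $n$-dimensional spacetime that is strongly causal at some point. Let $\pi$ be a pattern with a cap $\Omega$, planar if $n=2$. Then $F_\pi^\Omega$ is a p-morphic image of a generated subframe of $M$.
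\end{corollary}
\begin{proof}
Take $N\subseteq M$ from Lemma~\ref{lem:local}, a point $x\in X$, and a surjective p-morphism $f\colon K_x\to F_\pi$. By causal convexity the relations of $N$ are the restrictions of those of $M$. Let $G=\up x\setminus K_x$, where cones are now taken in $M$. This set is closed under successors: if $x\leq y\leq y'\in K_x$, then $y\in N$ and $t(y)<0$, so $y\in K_x$.

Partition $M$ into dense sets indexed by $\Omega$, and use this partition to extend $f$ to $G$. For each $y\geq x$, the set $I^+(y)\cap G$ has nonempty interior. Indeed, it contains $I^+(y)$ if $y\in G$, and $I^+(y)\cap\{t>0\}$ if $y\in K_x$. So it is mapped onto $\Omega$, and the extension is a p-morphism from $\up x$ onto $F_\pi^\Omega$.
\end{proof}

\section{Completeness}\label{sec:completeness}

The two preceding sections lead from an abstract model to a model in a spacetime. We can now identify the logic of the two cones.

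\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] The formulas valid in all $n$-dimensional spacetimes are exactly those of $\CF_n$. Moreover $\Log(\Mink^n_-)=\CF_n$.
\item[(b)] If an $n$-dimensional spacetime $M$ is strongly causal at some point, then
\[\CF_n\subseteq\Log(M)\subseteq\CF_n\conf,\]
with equality on the right if and only if $M$ is confluent. In particular $\Log(\Mink^n)=\CF_n\conf$.
\item[(c)] The logics $\CF_n$ and $\CF_n\conf$ have the finite model property.
\end{enumerate}
\end{theorem}
\begin{proof}
Soundness is Proposition~\ref{prop:sound}, and the confluence axiom is valid precisely on confluent frames.

Let $\varphi$ be consistent with $\CF_n$, and let $\Sigma$ be its set of subformulas. Then $\varphi$ holds at a point of a model on a causal frame, planar if $n=2$, and we may assume that this point generates the model. Proposition~\ref{prop:extract} gives a pattern $\pi$ with $\varphi\in\ell(\pi)$, so $\varphi$ is satisfiable on $F_\pi$ by Lemma~\ref{lem:truth}. Proposition~\ref{prop:realise}, with $N=\Mink^n$, exhibits $F_\pi$ as a p-morphic image of a generated subframe of $\Mink^n_-$. Hence $\varphi$ is satisfiable on $\Mink^n_-$, and the finite frame $F_\pi$ validates $\CF_n$.

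If $\varphi$ is consistent with $\CF_n\conf$, the model can be taken confluent, and Lemma~\ref{lem:cap} gives a cap $\Omega$. Then $\varphi$ is satisfiable on $F_\pi^\Omega$, and hence on $M$ by Corollary~\ref{cor:realise}. Taking $M=\Mink^n$ shows that $F_\pi^\Omega$ validates $\CF_n\conf$.
\end{proof}

\begin{example}
The Einstein static universe and the exterior Schwarzschild spacetime are strongly causal and confluent, so they have the same logic as $\Mink^4$, and as $\Mink^3$. Every event of $n$-dimensional de Sitter space lies in an expanding flat chart, which is closed under successors and conformal to $\Mink^n_-$. So de Sitter space has the logic $\CF_n$.
\end{example}

\begin{theorem}\label{thm:pspace}
The logics $\CF_n$ and $\CF_n\conf$, and their fragments without $\C$, are PSPACE-complete.
\end{theorem}
\begin{proof}
By the previous proof, $\varphi$ is consistent if and only if $\varphi\in\ell(\pi)$ for some pattern $\pi$ of depth at most $2|\Sigma|$ that obeys the size bounds of Proposition~\ref{prop:extract}(b). Here $\pi$ must be planar if $n=2$, and must have a cap in the confluent case. A cap can be thinned to at most $|\Sigma|+1$ labels with the same union $e$. Guess these labels first, and check that they fit $(e,e)$. In the non-confluent case put $e=\varnothing$.

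Call $(\ell(\rho),a(\rho),s(\rho))$ the summary of $\rho$. To verify a proposed summary, guess the sets $T$ and $C_i$ and the summaries of the children. These determine all sets in Definition~\ref{def:pattern}. Check the summary, the bound on the number of arms, (P1), (P2), and $e\subseteq b(\rho)$. Then verify the summaries of the children one at a time. The recursion has linear depth and stores polynomially many bits on each level, so Savitch's theorem gives membership in PSPACE.

For hardness, the reflexive closure of $<$ in a (confluent) causal frame is a (confluent) preorder. Conversely, a (confluent) preorder, used for both $<$ and $\ll$, is a (confluent) planar causal frame. So replacing $\D$ by $\D^+$ reduces $\mathbf{S4}$ to the fragment of $\CF_n$, and $\mathbf{S4.2}$ to that of $\CF_n\conf$. The reduction is polynomial if we first name subformulas by fresh variables, whose definitions are asserted under one box. Both $\mathbf{S4}$ and $\mathbf{S4.2}$ are PSPACE-complete~\cite{ladner,shapirovsky}.
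\end{proof}

\section{The after modality alone}\label{sec:after}

Theorem~\ref{thm:main} determines the logic of after, but proofs in $\CF_n$ may pass through formulas that contain $\C$. In this section we give axioms that avoid $\C$, and then show that infinitely many are needed.

The axioms replace the localic cone by a disjunction over its possible values. Fix $n\geq2$ and $k\geq1$, and let $\Sigma=\{p_1,\dots,p_k\}$. For $a,b,c\subseteq\Sigma$ and $l\geq0$, define $\varepsilon^0_c=\bot$ and
\begin{align*}
\sigma_a&=\bigwedge_{p\in a}\D p\wedge\bigwedge_{p\in\Sigma\setminus a}\neg\D^+p,\\
\theta^l_{a,b}&=\sigma_a\wedge\bigvee_{d\subseteq a}\Bigl(\D\bigl(\varepsilon^l_b\wedge\bigwedge_{p\in d}\D^+p\bigr)\wedge\bigwedge_{p\in a\setminus(b\cup d)}\D(\sigma_a\wedge p)\Bigr),\\
\varepsilon^{l+1}_c&=\bigvee_{(b,a_1,\dots,a_m)}\Bigl(\D\sigma_b\wedge\bigwedge_{i=1}^m\D\theta^l_{a_i,b}\wedge\bigwedge_{p\in\Sigma\setminus(b\cup a_1\cup\dots\cup a_m)}\neg\D p\Bigr).
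\end{align*}
The last disjunction ranges over the tuples of subsets of $\Sigma$ with $b\subseteq a_i$ for all $i$ and $b\cup a_2\cup\dots\cup a_m\subseteq c$. Here $0\leq m\leq k$ if $n\geq3$, and $0\leq m\leq2$ if $n=2$. The formula $\sigma_a$ holds at $x$ exactly when $\ell(x)\subseteq a(x)=a$. The formulas $\theta$ describe arms, and the formulas $\varepsilon$ describe patterns.

\begin{definition}
Put $E_k=\varepsilon^{2k+1}_\Sigma$. Let $\Af_n$ be the logic, in the language with $\D$ only, generated by $\D\D p\to\D p$ and the formulas $E_k$ for all $k\geq1$.
\end{definition}

\begin{lemma}\label{lem:Ek}
Each $E_k$ belongs to $\CF_n$.
\end{lemma}
\begin{proof}
Take a model on a causal frame, planar if $n=2$. We show by induction on $l$ that a point $x$ with $r(x)<l$ satisfies $\varepsilon^l_c$ whenever $c=\Sigma$, or $c=b(o)$ for some $o<x$. This suffices, as $r(x)\leq2k$.

The case $l=0$ is vacuous. Suppose $r(x)<l+1$. Take $u$, the $v_i$, and points $z_i>v_i$ from Lemma~\ref{lem:germs}(a), (c) and (d), and put $b=b(x)$ and $a_i=a(v_i)$. This tuple occurs in the disjunction defining $\varepsilon^{l+1}_c$, and $u$ satisfies $\sigma_b$. Since $r(z_i)<l$ and $b(v_i)=b$, the point $z_i$ satisfies $\varepsilon^l_b$. So $v_i$ satisfies $\theta^l_{a_i,b}$, with $d=h(z_i)$. The last conjunct holds because $a(x)=b\cup a_1\cup\dots\cup a_m$.
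\end{proof}

\begin{theorem}\label{thm:after}
The logics $\Af_n$ and $\Af_n\conf$ are the fragments without $\C$ of $\CF_n$ and $\CF_n\conf$, respectively. Hence $\Af_n$ is the logic of after in the class of all $n$-dimensional spacetimes, and
\[\Log_\D(\Mink^n)=\Af_n\conf.\]
These logics have the finite model property, are PSPACE-complete, and do not depend on $n$ for $n\geq3$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:pspace}, only the first statement needs proof. One inclusion is Lemma~\ref{lem:Ek}. For the other, let $\varphi$ be consistent with $\Af_n$ or with $\Af_n\conf$, and work in the submodel of the canonical model generated by a point where $\varphi$ holds. Its relation $<$ is transitive, it is serial because $E_1$ implies $\D\top$, and in the second case it is confluent. Now let $\Sigma$ be the set of the $k$ subformulas of $\varphi$, and substitute them for $p_1,\dots,p_k$ in the formulas above. Then $E_k$ holds everywhere. The sets $\ell(x)$, $a(x)$ and $h(x)$ are defined as before. As $\C$ does not occur in $\Sigma$, whether a label fits $(a,b)$ does not depend on $b$.

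We claim that if $x$ satisfies $\varepsilon^l_c$, then there is a pattern $\pi$, planar if $n=2$, with $\ell(\pi)=\ell(x)$, $a(\pi)=a(x)$ and $s(\pi)\subseteq c$, in which every subpattern $\rho$ has $b(\rho)=a(y)$ for some point $y$. We use lexicographic induction on $(|a(x)|,l)$. Necessarily $l>0$. Let $(b,a_1,\dots,a_m)$ index a disjunct that holds at $x$.

Choose $u>x$ satisfying $\sigma_b$, and put $\ell(u)$ in $T$. For each $\psi\in b$, choose $y>u$ where $\psi$ holds, so that $h(y)\subseteq b$. If $a(y)=b$, put $\ell(y)$ in $T$. Otherwise $|a(y)|<|a(x)|$. As $y$ satisfies $E_k$, the induction hypothesis gives a pattern for $y$, which we make an inner pattern. Then $b(\pi)=b=a(u)$.

For each $i$, choose $v_i>x$ satisfying $\theta^{l-1}_{a_i,b}$, say through the disjunct indexed by $d$. There is $z_i>v_i$ that satisfies $\varepsilon^{l-1}_b$ and has $d\subseteq h(z_i)\subseteq a_i$. Since $|a(z_i)|\leq|a(x)|$, the induction hypothesis gives a pattern $\rho_i$ for $z_i$ with $s(\rho_i)\subseteq b$. Let $C_i$ be the set of labels of all points satisfying $\sigma_{a_i}$. It contains $\ell(v_i)$, and its union lies between $a_i\setminus(b\cup d)$ and $a_i$. So $a_i(\pi)=a_i$. Finally, $a(x)$ contains $b=a(u)$ and each $a_i=a(v_i)$, and by the last conjunct it contains nothing else. Thus $a(\pi)=a(x)$, conditions (P1) and (P2) hold, and $s(\pi)\subseteq c$. This proves the claim.

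So there is a pattern $\pi$ with $\varphi\in\ell(\pi)$. In the confluent case, take $o$ as in Lemma~\ref{lem:cap}. The first part of that lemma shows that $\Omega=\{\ell(y)\mid y>o\}$ is a cap for $\pi$. By Lemma~\ref{lem:truth}, $\varphi$ is satisfiable on $F_\pi$, respectively $F_\pi^\Omega$. These frames validate $\CF_n$, respectively $\CF_n\conf$, by Proposition~\ref{prop:realise} and Corollary~\ref{cor:realise}.
\end{proof}

To see that finitely many axioms cannot suffice, we use frames in which a light ray must travel a long way before it runs into a contradiction. Ladder-shaped frames and their frame formulas are familiar from Fine's work on extensions of $\mathbf{S4}$~\cite{fine}.

\begin{definition}
For $m\geq1$, the \emph{ladder} $(W_m,R)$ has a root $*$ on level $0$, two points $u_j,v_j$ on each level $j=1,\dots,m$, three points on level $m+1$, and one point on level $m+2$. We put $wRw'$ if $w$ has lower level than $w'$, or if $w=w'\neq*$. Its \emph{frame formula} is
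\[
\chi_m=p_*\wedge\Box^+\bigvee_{w\in W_m}\Bigl(p_w\wedge\bigwedge_{w'\neq w}\neg p_{w'}\wedge\bigwedge_{w'\in R(w)}\D p_{w'}\wedge\bigwedge_{w'\notin R(w)}\neg\D p_{w'}\Bigr),
\]
where $R(w)$ is the set of successors of $w$.
\end{definition}

\begin{lemma}\label{lem:ladder}
The formula $\chi_m$ is satisfiable on the ladder, but on no causal frame.
\end{lemma}
\begin{proof}
On the ladder, make $p_w$ true at $w$ only.

Suppose that $\chi_m$ holds at a point $x$ of a model on a causal frame. Take $\Sigma=\{p_w\mid w\in W_m\}$, and identify it with $W_m$. Each $y\geq x$ then has $\ell(y)=\{f(y)\}$ and $a(y)=R(f(y))$ for a unique $f(y)\in W_m$. By the level of $y$ we mean that of $f(y)$. Call $y$ \emph{sharp} if $f(y)\notin b(y)$.

By Lemma~\ref{lem:germs}(a), $b(y)=R(w)$ for some $w\in b(y)$. If $y$ is sharp, then $w\neq f(y)$, so $w$ lies on a higher level than $y$. Hence for sharp $y$ on level $j$, the set $b(y)$ contains at most one point of level $j+1$.

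The point $x$ is sharp and on level $0$. If $y$ is sharp and on level $j<m$, choose $y'>y$ on level $j+1$ with $f(y')\notin b(y)$. As $b(y')\subseteq b(y)$, the point $y'$ is again sharp. So there is a sharp $y$ on level $m$. Since $f(y)$ is reflexive, there is $y'>y$ with $f(y')=f(y)$. Choose $z_1,z_2>y'$ such that $f(z_1)$ and $f(z_2)$ are distinct points of level $m+1$ outside $b(y)$. Then $y\not\ll z_i$, and $z_1,z_2$ are incomparable. This contradicts (C7).
\end{proof}

The contradiction disappears if the two points of a single level are made to see each other.

\begin{lemma}\label{lem:repair}
Let $2\leq k\leq m$, and let $<$ be the relation $R\cup\{(u_k,v_k),(v_k,u_k)\}$. There is a relation $\ll$ that makes $(W_m,<,\ll)$ a confluent planar causal frame.
\end{lemma}
\begin{proof}
The relation $<$ is transitive, and the top point makes it confluent. Define $g\colon W_m\to W_m$ by
\[
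g(*)=g(u_1)=g(v_1)=u_2,\qquad g(v_j)=u_{j+1}\quad(2\leq j<k),
\]
and $g(w)=w$ otherwise. By inspection, $w<g(w)=g(g(w))$ for all $w$, and $w<w'$ implies $g(w)<g(w')$. The last property uses $u_k<v_k$.

Put $w\ll w'$ if $g(w)<w'$. The properties of $g$ give (C2) and (C3), and $g(x)$ is a witness for (C4) and (C5). For (C6) and planarity, $x$ itself is a witness unless $x=*$. If $x=*$, then $u_1$ or $v_1$ is a witness, because every successor of $*$ is a successor of one of them, and $g$ agrees on these three points.

For (C7), let $x<y$, and consider the points $z>y$ with $x\not\ll z$. There are none if $g(x)=x$. Otherwise $g(x)=u_{j+1}$ for some $1\leq j<k$, and $y$ has level at least $j$. Then each such $z$ equals $y$ or $v_{j+1}$. As all of them are successors of $y$, they are pairwise comparable.
\end{proof}

\begin{theorem}\label{thm:nfa}
No logic $\Lambda$ with $\Af_3\subseteq\Lambda\subseteq\Af_2\conf$ is finitely axiomatisable. In particular, if a spacetime $M$ of any dimension is strongly causal at some point, then $\Log_\D(M)$ is not finitely axiomatisable.
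\end{theorem}
\begin{proof}
Suppose that a single formula $\varphi$ axiomatises $\Lambda$. Let $\Sigma$ be its set of subformulas, and put $m=|\Sigma|+2$. By Lemma~\ref{lem:ladder} and Theorem~\ref{thm:after}, $\neg\chi_m$ belongs to $\Lambda$ but is not valid on $(W_m,R)$. So some valuation on this ladder refutes $\varphi$.

Let $e_j\subseteq\Sigma$ be the set of formulas that hold somewhere on level $j$ or higher. The chain $e_2\supseteq\dots\supseteq e_{m+1}$ has $|\Sigma|+2$ terms, so $e_k=e_{k+1}$ for some $2\leq k\leq m$. Every formula in $\Sigma$ that holds at $u_k$ or $v_k$ therefore already holds at a common successor of both. By induction on formulas, adding the pairs $(u_k,v_k)$ and $(v_k,u_k)$ to $R$ changes the truth value of no formula in $\Sigma$ at any point. So $\varphi$ is refuted on the frame of Lemma~\ref{lem:repair}. But that frame validates $\Af_2\conf$, which contains $\varphi$.

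The second statement follows from Theorems~\ref{thm:main}(b) and~\ref{thm:after}.
\end{proof}

\section{Relation to the after formula}\label{sec:relation}

We can now place the earlier partial axiomatisation. The after formula of~\cite{ss05,lvds} corresponds to the following condition:
\begin{quote}
if $x<y<y_1,y_2$ with $y_1,y_2$ incomparable, and $x<z$, then some $v$ satisfies $x<v<z$, and $v<y_1$ or $v<y_2$.
\end{quote}
This holds in every causal frame: (C7) gives $x\ll y_i$ for some $i$, and (C6) then provides $v$. So the after formula combines these two axioms in a way that does not mention $\ll$, and the geometric observation behind (C7) is already present in those papers. Let $\mathbf{L}\alpha_0$ be the logic of~\cite{ss05}, which is axiomatised by transitivity, seriality, density, confluence and the after formula.

\begin{proposition}
The formulas $\neg\chi_m$ are valid in every spacetime, but none is derivable in $\mathbf{L}\alpha_0$, even with Goldblatt's axiom added.
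\end{proposition}
\begin{proof}
By Proposition~\ref{prop:sound} and Lemma~\ref{lem:ladder}, it suffices to check that the ladders validate these axioms. They are clearly transitive, serial, dense and confluent. For the other two conditions, $v=x$ works unless $x=*$. Every successor of $*$ is a successor of $u_1$ or $v_1$, which gives Goldblatt's axiom. In the displayed condition $y_1$ and $y_2$ have level at least $2$, so we may take any $v\in\{u_1,v_1\}$ with $vRz$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Several questions remain.
\begin{itemize}
\item The axiom $E_k$ has $k$ variables. Theorem~\ref{thm:nfa} does not exclude an infinite axiomatisation with a bounded number of variables, and we do not know whether one exists.
\item Theorem~\ref{thm:main} places the logic of a strongly causal spacetime between $\CF_n$ and $\CF_n\conf$, and both ends occur. It would be interesting to know which logics in between occur, and how they reflect the future causal boundary.
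\item We used smoothness for push-up, for the uniqueness of null geodesics, and for the local geometry of Section~\ref{sec:shadows}. For metrics of low regularity, (C3) and (C7) may give modal tests for the failure of push-up and for the branching of light rays.
\item The two cones agree on open regions of a spacetime, and differ only on more general sets. A point-free version of our results would thus have to let the cones of an ordered locale act on sublocales, and find a counterpart of the irreflexive relation there.
\end{itemize}

\end{document}
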